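# Sinkhorn Distributionally Robust Optimization: Exact Duality and Optimal Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the duality theorem of Wang, Gao and Xie for Sinkhorn distributionally robust optimization and determine the complexity of the problem. We give necessary and sufficient conditions for a zero duality gap, a finite value and the existence of a worst-case distribution, and we write the nested dual objective as a single expectation. This leads to a single-loop algorithm with unbiased subgradients. For convex Lipschitz losses with values in $[0,B]$, it reduces the factor $e^{4B/(\lambda\epsilon)}$ in their complexity bounds to $e^{B/(\lambda\epsilon)}$ and needs no lower bound on the optimal multiplier. Matching lower bounds give the minimax error up to universal constants, for the penalized problem always and for the constrained problem under a normalization of $B$.

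## 1. Introduction

Distributionally robust optimization (DRO) seeks a decision that performs well against every distribution in an ambiguity set. Wang, Gao and Xie [1] took this set to be a ball in Sinkhorn distance, the optimal transport cost with entropic regularization $\epsilon$. Their main theorem replaces the worst-case expectation by a minimization over one multiplier $\lambda$. They solve the dual by a biased multilevel subgradient method inside a bisection on $\lambda$.

Two matters remain unsettled. First, their duality theorem fails in some boundary cases (Section 3.3). Second, the complexity of the problem is unknown. With $K=B/(\lambda\epsilon)$, their guarantees carry a factor $e^{4K}$. For the constrained problem they also require a lower bound $\lambda_l>0$ on the optimal multiplier, for which no formula is available. Sharper bounds under weaker assumptions are listed in [1] as an open direction.

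Table 1 compares their results with ours. There $r$ is the radius in units of relative entropy, defined in Section 2.

**Table 1.** Loss evaluations needed for small accuracy $\delta$. The Lipschitz constant $G$ and the radius $D$ of the decision set satisfy $B\le GD=1$. In the second row $K=B/(\lambda_l\epsilon)$.

| Problem | Upper bound in [1] | This paper (upper and lower bound) |
|---|---|---|
| Penalized, fixed $\lambda$ | $\widetilde O(K^2e^{4K}\delta^{-2})$ | $\Theta(e^{K}\delta^{-2})$ |
| Constrained, $\lambda\ge\lambda_l$ | $\widetilde O(K^3e^{4K}\delta^{-2})$ | $\Theta\big((1+\min\{1,r/K\}e^{K})\delta^{-2}\big)$ |
| Constrained, all $\lambda\ge0$ | none | $\exp\big(Br/\delta+O(\log\frac1\delta)\big)$ |

Our contributions are as follows.

(I) We characterize strong duality, finiteness and attainment on an arbitrary measurable space, and express the dual objective as one expectation over a Poisson process (Theorem 1).

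(II) We give an algorithm that updates the decision and the multiplier together (Theorem 2). It needs $O(\delta^{-2})$ samples from the nominal distribution, with no dependence on $\epsilon$ or $\lambda$.

(III) We prove matching lower bounds for all algorithms and all budgets (Theorem 3). They hold even when the kernel is a known Gaussian and the loss may be evaluated anywhere.

### Related Literature

*On duality.* Azizian, Iutzeler and Malick [2] treat more general regularizers, for continuous losses on compact spaces. Breuer and Csiszár [3] analyze worst cases over a single relative entropy ball. Parts (I)–(III) of Theorem 1 apply classical arguments of that kind to the conditional setting.

*On algorithms.* The method of [1] builds on multilevel Monte Carlo [4]. Nested stochastic gradient [5] and Langevin sampling [6] give stationarity guarantees for the penalized problem under other assumptions. For a single log-expectation, the approximation of Gladin et al. [7] yields a rate of order $\delta^{-4}$. Bounds for finite sums of log-expectations reported in [8] involve $e^{2K}$ and the number of summands.

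Our Poisson representation is the Gumbel-max construction behind A* sampling [9] and the Poisson functional representation [10]. Our estimator uses the random truncation of Rhee and Glynn [11]. The upper bound in the first row of Table 1 can also be obtained by rejection sampling, which Asi et al. [12] use for softmax gradients. The other two rows need the truncation law and multiplier update introduced here.

*On lower bounds.* Hiding a rare scenario with a large loss is the standard device in DRO lower bounds [13, 14], and we use it too. Growth exponential in radius over accuracy is known for approximate sampling under a relative entropy constraint [15]. Li [16] shows it for estimating a relative entropy worst-case value by sample averages. We prove it for optimization by arbitrary algorithms, with the exact constant in the exponent. We know of no earlier matching bounds for Sinkhorn DRO.

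Section 2 sets up the model, and Section 3 treats duality. Section 4 presents the algorithm, Section 5 proves its optimality, and Section 6 concludes. The remaining proofs are in the appendices.

## 2. Model Setup

*Notation.* We write $a\asymp b$ if $a/b$ lies between two universal positive constants. The norm is Euclidean, and $f^-=\max\{-f,0\}$.

Let $\mathcal Z$ be a measurable space with a $\sigma$-finite measure $\nu$ and a nominal distribution $\widehat P$. Let $c:\mathcal Z^2\to[0,\infty)$ be measurable and let $\epsilon>0$. The Sinkhorn distance is
$$\mathcal W_\epsilon(\widehat P,P)=\inf_\gamma\ \mathbb E_\gamma\Big[c(x,z)+\epsilon\log\frac{d\gamma}{d(\widehat P\otimes\nu)}\Big],$$
where $\gamma$ ranges over the couplings of $\widehat P$ and $P$. Given a radius $\rho$, define as in [1]
$$Q_x(dz)\propto e^{-c(x,z)/\epsilon}\nu(dz),\qquad \bar\rho=\rho+\epsilon\,\mathbb E_{x\sim\widehat P}\log\int e^{-c(x,z)/\epsilon}\nu(dz).$$
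We assume that $Q_x$ is well defined and that $0\le\bar\rho<\infty$. For $\bar\rho<0$ the ball is empty.

From now on a *coupling* is a law on $\mathcal Z^2$ with first marginal $\widehat P$. Put $R(dx,dz)=\widehat P(dx)Q_x(dz)$ and $\mathrm{KL}(\gamma)=\mathrm{KL}(\gamma\|R)$. The expectation in the definition of $\mathcal W_\epsilon$ equals $\epsilon\,\mathrm{KL}(\gamma)+\rho-\bar\rho$.

That infimum is attained when finite. Indeed, relative entropy attains a finite infimum on any convex set of laws that is closed in total variation [17, Theorem 2.1]. The worst-case expectation of a loss $f$ over the Sinkhorn ball is therefore
$$V(r)=\sup\{\mathbb E_\gamma f(z):\ \mathrm{KL}(\gamma)\le r\},\qquad r=\bar\rho/\epsilon. \tag{Primal}$$
In place of $\lambda$ we use the *temperature* $\tau=\lambda\epsilon$.

## 3. Strong Duality Reformulation

### 3.1 Main Theorem

**Assumption 1.** The loss $f:\mathcal Z\to\mathbb R$ is measurable and $\mathbb E_Rf^-<\infty$. Couplings with $\mathbb E_\gamma f^-=\infty$ are excluded from all suprema.

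For $\tau>0$ let $Z_x(\tau)=\mathbb E_{Q_x}e^{f/\tau}$ and $F(\tau)=\tau\,\mathbb E_{x\sim\widehat P}\log Z_x(\tau)$. By Jensen's inequality $F$ is nonincreasing and $F\ge\mathbb E_Rf$. Put $F(0)=\lim_{\tau\downarrow0}F(\tau)=\operatorname{ess\,sup}_\nu f$. The dual problem is
$$V_{\rm D}(r)=\inf_{\tau\ge0}\{\tau r+F(\tau)\}. \tag{Dual}$$
When $\tau>0$ and $F(\tau)<\infty$, the *Gibbs coupling* $\gamma^\tau$ has density $e^{f(z)/\tau}/Z_x(\tau)$ with respect to $R$.

**Condition 1.** $F(\tau)<\infty$ for some $\tau>0$.

Draw $x\sim\widehat P$ and then $z_1,z_2,\dots$ independently from $Q_x$. Let $A_1<A_2<\cdots$ be the arrival times of an independent unit-rate Poisson process, and put $s_i=\log(A_i/A_1)$.

**Theorem 1 (Strong duality).** *Under Assumption 1 the following hold.*

(I) *If $r>0$, then $V(r)=V_{\rm D}(r)$ and the dual infimum is attained. The common value is finite if and only if Condition 1 holds.*

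(II) *$V(0)=\mathbb E_Rf$. This equals $V_{\rm D}(0)$ if and only if Condition 1 holds or $\mathbb E_Rf=\infty$.*

(III) *Let $r>0$, assume Condition 1, and let $\tau^*$ be a dual minimizer. If $\tau^*=0$, a worst-case coupling exists. If $\tau^*>0$, one exists if and only if $\mathrm{KL}(\gamma^{\tau^*})=r$, and it is then $\gamma^{\tau^*}$.*

(IV) *For every $\tau>0$,*
$$F(\tau)=\mathbb E\,\sup_{i\ge1}\{f(z_i)-\tau s_i\}. \tag{1}$$

### 3.2 Discussions

**Remark 1 (Comparison with [1]).** Theorem 1 of [1] assumes that regular conditional distributions exist. We do not need this, since every feasible coupling has a density. The light-tail condition in [1] asks only that, for some $\tau$, $Z_x(\tau)<\infty$ for almost every $x$. By (I), finiteness needs the integrated version in Condition 1.

**Remark 2 (Comparison with Wasserstein DRO).** By (1), the Sinkhorn dual has the form of a Wasserstein dual on the random set $\{z_i\}$, with $s_i$ as the transport cost. No expectation lies inside a nonlinear function, so unbiased subgradients are available.

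### 3.3 Examples

Take $\mathcal Z=\mathbb R$, Lebesgue measure $\nu$, $c=(x-z)^2/2$ and $\epsilon=1$, so that $Q_x=\mathcal N(x,1)$. The examples show that the corrections in (I)–(III) are needed. Numbering refers to the revised arXiv version of [1].

**Example 1.** Let $\widehat P$ be Cauchy and $f(z)=|z|$. Every $Z_x(\tau)$ is finite, yet $V(r)\ge\mathbb E_Rf=\infty$. This contradicts [1, Theorem 1(III)].

**Example 2.** Let $\widehat P=\delta_0$ and $f(z)=z^4$. Then $V(0)=3$ and $V_{\rm D}(0)=\infty$. This contradicts [1, Theorem 1(II)] at $\bar\rho=0$.

**Example 3.** Let $\widehat P=\delta_0$ and $f(z)=z^2/2-2\log(1+z^2)$. Then $F(\tau)<\infty$ exactly when $\tau\ge1$. Under $\gamma^1$ the density of $z$ is proportional to $(1+z^2)^{-2}$, so $k=\mathrm{KL}(\gamma^1)$ is finite. By (3) below, $F(\tau)\ge F(1)-(\tau-1)k$. For $r>k$ the dual minimizer is therefore $\tau^*=1$, and no worst-case distribution exists. The first-order condition in [1, Lemma 3] fails here.

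### 3.4 Proof of Theorem 1

Suppose that $\tau>0$ and that $F(\tau)$ and $\mathrm{KL}(\gamma)$ are finite. Integrating $\log(d\gamma/d\gamma^\tau)$ gives
$$\mathbb E_\gamma f-\tau\,\mathrm{KL}(\gamma)=F(\tau)-\tau\,\mathrm{KL}(\gamma\|\gamma^\tau). \tag{2}$$
We claim that, for every $\tau\ge0$,
$$F(\tau)=\sup_{\mathrm{KL}(\gamma)<\infty}\{\mathbb E_\gamma f-\tau\,\mathrm{KL}(\gamma)\}=\sup_{r'\ge0}\{V(r')-\tau r'\}. \tag{3}$$
The two suprema agree by the definition of $V$. For $\tau>0$, (2) bounds them by $F(\tau)$.

For the converse, let $F_m$ and $\gamma_m$ be the dual function and Gibbs coupling of $f_m=\min\{f,m\}$. The log-density of $\gamma_m$ is at most $(m+\mathbb E_{Q_x}f^-)/\tau$. Hence $\mathrm{KL}(\gamma_m)<\infty$ and $f_m$ is $\gamma_m$-integrable. So the supremum is at least $F_m(\tau)$, which increases to $F(\tau)$. Letting $\tau\downarrow0$ gives the case $\tau=0$.

*Part (I).* By (3), $V\le V_{\rm D}$. The function $V$ is nondecreasing, and it is concave because KL is convex. If it is infinite at one positive radius, mixing with $R$ makes it infinite at all of them, and $F\equiv\infty$ by (3). Otherwise $V$ has a supergradient $\tau^*\ge0$ at $r$, and (3) gives $F(\tau^*)=V(r)-\tau^*r<\infty$.

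*Part (II).* Only $R$ is feasible at $r=0$, and $V_{\rm D}(0)=\lim_{\tau\to\infty}F(\tau)$. This limit is infinite if Condition 1 fails. If Condition 1 holds, then
$$\mathbb E_{Q_x}f\le\tau\log Z_x(\tau)\le\mathbb E_{Q_x}\tau(e^{f/\tau}-1)\downarrow\mathbb E_{Q_x}f ,$$
and the limit is $\mathbb E_Rf$ by monotone convergence.

*Part (III).* If $\tau^*>0$, then (I) and (2) give, for feasible $\gamma$,
$$V(r)-\mathbb E_\gamma f=\tau^*\big(r-\mathrm{KL}(\gamma)\big)+\tau^*\,\mathrm{KL}(\gamma\|\gamma^{\tau^*}).$$
Both terms are nonnegative, which proves the claim.

If $\tau^*=0$, put $f^*=F(0)=V(r)$. The inequality $\tau r+F(\tau)\ge f^*$ reads $\mathbb E_x[-\log\mathbb E_{Q_x}e^{(f-f^*)/\tau}]\le r$. Letting $\tau\downarrow0$ gives $\mathbb E_x[-\log Q_x(f=f^*)]\le r$. So conditioning each $Q_x$ on $\{f=f^*\}$ gives a feasible and optimal coupling.

*Part (IV).* Fix $x$ with $Z_x=Z_x(\tau)<\infty$. The points $(A_i,z_i)$ form a Poisson process with intensity $dt\otimes Q_x$. A measurable image of a Poisson process is Poisson with the image intensity, provided that this is $\sigma$-finite and atomless [18]. So the points $(A_ie^{-f(z_i)/\tau},z_i)$ have intensity $du\otimes e^{f/\tau}Q_x$.

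Their smallest first coordinate $U$ is thus exponential with rate $Z_x$. The supremum in (1) equals $\tau\log(A_1/U)$. Since $Z_xU$ and $A_1$ have the same law, its mean is $\tau\log Z_x$. If $Z_x=\infty$, apply this to $f_m$ and let $m\to\infty$. Finally, integrate over $x$. ∎

## 4. Efficient First-order Algorithm

**Assumption 2.** The set $\Theta\subset\mathbb R^d$ is compact and convex, and lies within distance $D$ of a given $\theta_1\in\Theta$. The loss $f_\theta(z)\in[0,B]$ is convex in $\theta$ and has measurable subgradients with $\|g_\theta(z)\|\le G$.

Write $F(\theta,\tau)$ for the dual function of $f_\theta$. For $r\in(0,\infty]$ and $\tau_l\ge0$, with $(r,\tau_l)\neq(\infty,0)$, we minimize
$$\Phi_{r,\tau_l}(\theta)=\sup\{\mathbb E_\gamma f_\theta-\tau_l\,\mathrm{KL}(\gamma):\ \mathrm{KL}(\gamma)\le r\}.$$
The case $\tau_l=0$ is Sinkhorn DRO itself. The case $r=\infty$ is the penalized objective $F(\theta,\tau_l)$. For finite $r$,
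$$\Phi_{r,\tau_l}(\theta)=\min_{\tau\ge\tau_l}\{(\tau-\tau_l)r+F(\theta,\tau)\}. \tag{4}$$
Up to a constant, this is the dual restricted to $\lambda\ge\lambda_l=\tau_l/\epsilon$, which is what the bisection in [1] solves.

To see (4), note that (3) gives "$\le$". If the supergradient $\tau^*$ of $V$ at $r$ is at least $\tau_l$, equality holds at $\tau=\tau^*$. Otherwise no $r'>r$ improves $V(r')-\tau_lr'$, and equality holds at $\tau=\tau_l$.

### 4.1 Algorithm Framework

The algorithm takes a number of steps $T$ and parameters $r,b$ with $r\le b\le r\sqrt T$. It minimizes
$$L(\theta,\tau)=\tau r+F(\theta,\tau)$$
over $\theta\in\Theta$ and $\tau\ge B/b$. By (1), $L$ is jointly convex. Define
$$w(s)=1+\frac{s^2}{rb},\qquad \psi(\tau)=r\tau\log\tau+\frac{B^2}{2b\tau},$$
and let $D_\psi(u,\tau)=\psi(u)-\psi(\tau)-\psi'(\tau)(u-\tau)$.

*Subgradient estimator.* At a point $(\theta,\tau)$, call the index $i$ a *record* if $f_\theta(z_i)-\tau s_i$ strictly exceeds all earlier values. Since $s_1=0$ and $0\le f\le B$, every record has $s_i\le B/\tau\le b$. Let $1=i_0<\dots<i_m=I$ be the records, so that $I$ attains the supremum in (1).

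Draw an independent horizon $S\in[0,b]$ with $\Pr(S\ge s)=1/w(s)$ for $0\le s\le b$. For a sequence $(Y_i)$ put
$$\widehat Y=Y_1+\sum_{k=1}^m\mathbf 1\{s_{i_k}\le S\}\,w(s_{i_k})\,(Y_{i_k}-Y_{i_{k-1}}).$$
Let $\hat g$ be this quantity for $Y_i=g_\theta(z_i)$, and $\hat\kappa$ for $Y_i=s_i$. Only the points with $s_i\le S$ have to be generated.

**Algorithm 1.** Set $\tau_1=B/r$, $\alpha=D/(5G\sqrt T)$ and $\eta=1/(4\sqrt T)$. For $t=1,\dots,T$:

1. Form $(\hat g_t,\hat\kappa_t)$ at $(\theta_t,\tau_t)$ from fresh samples.
2. Set $\theta_{t+1}=\mathrm{Proj}_\Theta(\theta_t-\alpha\hat g_t)$.
3. Set $\tau_{t+1}=\arg\min_{\tau\in[B/b,\,B/r]}\{\eta(r-\hat\kappa_t)\tau+D_\psi(\tau,\tau_t)\}$.

Output the averages $\hat\theta$ and $\hat\tau$ of the first $T$ iterates.

### 4.2 Convergence Analysis

**Lemma 1.** *Let $\tau\ge B/b$, $\sigma=B/\tau$ and $\kappa=\mathbb Es_I$.*

(I) *$\mathbb E\hat\kappa=\kappa\le\sigma$, and $(\mathbb E\hat g,\ r-\kappa)$ is a subgradient of $L$ at $(\theta,\tau)$.*

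(II) *$\mathbb E\|\hat g\|^2\le G^2(1+4\kappa/r)$ and $0\le\hat\kappa\le\sigma w(\sigma)$.*

(III) *The expected number of points $z_i$ used is $1+\int_0^be^s/w(s)\,ds\le e+5(r/b)e^b$.*

The second moment in (II) is large only when $\kappa$ is much larger than $r$. The multiplier update prevents this on average, which gives the next bound.

**Proposition 1.** *Algorithm 1 satisfies*
$$\mathbb EL(\hat\theta,\hat\tau)-\min_{\theta\in\Theta,\ \tau\ge B/b}L(\theta,\tau)\le\frac{5GD+14B\,\mathbf 1\{r<b\}}{\sqrt T}.$$

For general parameters, put $q_b=\min\{1,r/b\}$, with $q_0=1$.

**Theorem 2.** *Let Assumption 2 hold, and let $0<b\le B/\tau_l$ and $T\ge1$. Run Algorithm 1 with $r'=\min\{r,b\}$ and $b'=\min\{b,r'\sqrt T\}$. It uses $T$ samples from $\widehat P$, and at most $(e+5q_be^b)T$ kernel samples and loss evaluations in expectation. Its output satisfies*
$$\mathbb E\,\Phi_{r,\tau_l}(\hat\theta)-\min_\Theta\Phi_{r,\tau_l}\le q_b(B-\tau_lb)+\frac{5GD+15B\,\mathbf 1\{r<b\}}{\sqrt T}.$$

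If $\tau_l>0$, the choice $b=B/\tau_l$ removes the first term. If $\tau_l=0$, every $b$ is allowed and the first term is at most $Br/b$. The proofs are in Appendix A.

**Remark 3 (High probability).** Run $m$ independent copies, with the bound of Proposition 1 at most $\delta/4$. With probability at least $1-2^{-m}$, some copy is $\delta/2$-optimal for $L$. A draw of the supremum in (1) lies in $[0,B]$ and costs at most $e^b$ evaluations on average. By Hoeffding's inequality, $O(B^2\delta^{-2}\log(2m/\zeta))$ draws per copy estimate all the values of $L$ to within $\delta/4$, with probability $1-\zeta$. The copy with the smallest estimate is then $\delta$-optimal.

## 5. Minimax Complexity

### 5.1 Main Result

Fix $G,D,B,r,\tau_l$, and consider all instances that satisfy Assumption 2, in any dimension. For $n\ge1$, let $\mathcal E_n$ be the smallest worst-case value of $\mathbb E\,\Phi_{r,\tau_l}(\hat\theta)-\min\Phi_{r,\tau_l}$ over randomized algorithms that make at most $n$ loss evaluations in expectation. Let $N(\delta)=\inf\{n:\mathcal E_n\le\delta\}$.

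The lower bounds allow the algorithm more than Algorithm 1 uses. It knows that $\widehat P=\delta_0$ and $Q_0=\mathcal N(0,\epsilon)$. It may query any $z$, and it then receives the whole function $\theta\mapsto f_\theta(z)$.

Define
$$\mathcal R_n=\min\Big\{B,\ GD,\ \inf_{0\le b\le B/\tau_l}\Big[q_b(B-\tau_lb)+GD\sqrt{\frac{1+q_be^b}{n}}\Big]\Big\}.$$

**Theorem 3.**

(I) *If $B\le GD$ or $r\tau_l\ge B$, then $\mathcal R_n/36\le\mathcal E_n\le64\,\mathcal R_n$ for all $n\ge1$.*

(II) *Let $\tau_l=0$. For all $G,D,B,r$,*
$$\frac{Br}{160}\le\liminf_{n\to\infty}\mathcal E_n\log n\le\limsup_{n\to\infty}\mathcal E_n\log n\le Br.$$
*If $B\le GD$, then $\mathcal E_n=\dfrac{Br}{\log n}\Big(1+O\Big(\dfrac{\log\log n}{\log n}\Big)\Big)$, with a constant depending on $G,D,B,r$.*

**Corollary 1.** *Put $K=B/\tau_l$ when $\tau_l>0$.*

(I) *For the penalized problem, and all values of the parameters,*
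$$\mathcal E_n\asymp\min\Big\{B,\ GD,\ \tau_l\log\Big(1+\frac{GD\,e^{K/2}}{\tau_l\sqrt n}\Big)\Big\}.$$

(II) *Let $\tau_l>0$ and $\delta<q_K\min\{\tau_l,B,GD\}/24$. With universal constants $c_1,c_2>0$,*
$$c_1(1+q_Ke^K)\frac{G^2D^2}{\delta^2}\le N(\delta)\le c_2(1+q_Ke^K)\frac{(GD+B\,\mathbf 1\{r<K\})^2}{\delta^2}.$$

(III) *For Sinkhorn DRO ($\tau_l=0$) with $B\le GD$,*
$$\mathcal E_n\asymp\min\Big\{B,\ \frac{GD}{\sqrt n}+\frac{Br}{\log(e+nB^2/(GD)^2)}\Big\},$$
*and $\log N(\delta)=B\bar\rho/(\epsilon\delta)+O(\log(1/\delta))$ as $\delta\to0$.*

**Remark 4 (The assumptions of [1]).** By (III), a complexity polynomial in $1/\delta$ is impossible without a restriction such as $\lambda\ge\lambda_l$. By (I), the error stays of order $GD$ as $B\to\infty$ with $n$ fixed. So boundedness cannot simply be dropped either.

### 5.2 Proof of Theorem 3(I)

Write $Q=Q_0$ and $\Phi=\Phi_{r,\tau_l}$. Let $\mathrm{kl}(u\|p)$ denote the relative entropy between Bernoulli laws. If $Q(W)=p$, a law that gives $W$ mass $u$ has relative entropy at least $\mathrm{kl}(u\|p)$. Equality holds for the law that rescales $Q$ on $W$ and on its complement. For $u\ge p$,
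$$u\log(1/p)-\log2\le\mathrm{kl}(u\|p)\le u\log(u/p). \tag{5}$$

**Lemma 2.** *Suppose that one of $k$ disjoint cells is marked, uniformly and independently of everything else, and that the loss is zero on the other $k-1$. If an algorithm makes $M$ queries in these cells, it queries the marked one with probability at most $2\,\mathbb EM/k$.*

*Proof.* Condition on all other randomness. Let $m$ be the number of distinct cells that the algorithm visits when none is marked. The true run agrees with that run until it meets the mark, so it meets the mark with probability $m/k$. It visits the $i$-th of these cells with probability at least $(k-i+1)/k$. Summing over $i\le m$ gives $\mathbb EM\ge m/2$. ∎

**Proposition 2.** *For all parameters and all $0\le b\le B/\tau_l$,*
$$\mathcal E_n\ge\frac1{12}\min\Big\{q_b(B-\tau_lb),\ q_bGD,\ GD\sqrt{q_be^b/n}\Big\}.$$

*Proof.* Put $q=q_b$, $k=\lfloor e^b/q\rfloor$, $p=1/k$ and $d=\lceil4n/k\rceil$. Put also $a=D/\sqrt d$ and $h=\min\{(B-\tau_lb)/2,\ Ga\}$.

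Split $\mathbb R$ into $d$ blocks of $k$ cells, all of equal $Q$-mass. In each block $j$, independently, mark a uniform cell and draw a uniform sign $v_j$. Let $\Theta=[-a,a]^d$ and $\theta_1=0$, and write $\theta^j$ for the $j$-th coordinate. Define
$$f_\theta(z)=B-h+h\,v_j\theta^j/a\quad\text{on the marked cell of block }j,$$
and $f_\theta(z)=0$ elsewhere. Assumption 2 holds.

At $\theta^*=-av$, the loss equals $y=B-2h\ge\tau_lb$ on the union of the marked cells, which has mass $p$. A worst-case law $\gamma^*$ rescales $Q$ on this union to the mass $u^*$ that maximizes $uy-\tau_l\,\mathrm{kl}(u\|p)$ subject to $\mathrm{kl}(u\|p)\le r$. So $u^*$ is the smaller of two numbers:

- The largest feasible mass. This is at least $q$, by (5), $p\ge qe^{-b}$ and $qb\le r$.
- The unconstrained maximizer, which is $pe^{y/\tau_l}/(1-p+pe^{y/\tau_l})$, or $1$ if $\tau_l=0$. This is at least $q/2$, because $pe^{y/\tau_l}\ge q$.

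Hence $u^*\ge q/2$. Using $\gamma^*$ as a candidate at any $\theta$ gives
$$\Phi(\theta)-\Phi(\theta^*)\ge\mathbb E_{\gamma^*}(f_\theta-f_{\theta^*})=\frac{u^*h}{d}\sum_{j=1}^d\Big(1+\frac{v_j\theta^j}{a}\Big).$$

Every term of the sum is nonnegative. If the marked cell of block $j$ is never queried, flipping $v_j$ does not change the run, so the $j$-th term has conditional mean $1$. By Lemma 2, the expected number of marks found is at most $2n/k\le d/2$. The expected error is therefore at least $qh/4$.

Finally, $k\ge e^b/(2q)$ gives $d\le9\max\{1,nqe^{-b}\}$. Substituting this into $h$ proves the bound. ∎

*Lower bound in Theorem 3(I).* Put $U_1(b)=q_b(B-\tau_lb)$ and $U_2(b)=GD\sqrt{q_be^b/n}$. If $U_2(0)\ge B$, Proposition 2 at $b=0$ gives $\mathcal E_n\ge\mathcal R_n/12$. Otherwise it gives $\mathcal E_n\ge U_2(0)/12$.

In the latter case $U_1>U_2$ at $b=0$, and $U_1<U_2$ at or near the other end of the range. So $U_1(b)=U_2(b)$ for some $b$. If $U_1(b)\le q_bGD$, Proposition 2 gives $\mathcal E_n\ge U_1(b)/12$, and
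$$\mathcal R_n\le U_1(b)+U_2(b)+U_2(0)\le36\,\mathcal E_n.$$
The inequality $U_1(b)\le q_bGD$ always holds when $B\le GD$. If it fails and $r\tau_l\ge B$, then $q_b=1$, and Proposition 2 gives $\mathcal E_n\ge GD/12\ge\mathcal R_n/12$.

*Upper bound in Theorem 3(I).* The point $\theta_1$ has error at most $\min\{B,GD\}$. Given $b>0$, let $T=\lfloor n/(e+5q_be^b)\rfloor$. If $T=0$, the bracket in $\mathcal R_n$ is at least $GD/\sqrt5$, and $\theta_1$ suffices.

Otherwise $T\ge n/(10(1+q_be^b))$. Under either hypothesis, Theorem 2 gives an error of at most $U_1(b)+20GD/\sqrt T$. Since $20\sqrt{10}<64$, the claim follows. ∎

Theorem 3(II) and Corollary 1 are proved in Appendix B.

## 6. Concluding Remarks

The Poisson form of the dual turns Sinkhorn DRO into an ordinary convex stochastic program, and a single-loop method solves it at the minimax rate.

One range is not settled up to constants: $B\gg GD$ with $r\tau_l<B$. There the bounds in Corollary 1(II) differ by a factor of order $(B/GD)^2$, and Theorem 3(II) gives only the asymptotic order. The hard instances in Proposition 2 have growing dimension and are discontinuous in $z$. Faster rates may hold in fixed dimension or for losses that are regular in $z$.

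## Appendix A. Proofs of Technical Results in Section 4

**Proof of Lemma 1.** (I) Given the points $(s_i,z_i)$, the mean of $\widehat Y$ telescopes to $Y_I$. Also $s_I\le\sigma$. For any $(\theta',\tau')$,
$$\sup_i\{f_{\theta'}(z_i)-\tau's_i\}\ge f_\theta(z_I)-\tau s_I+\langle g_\theta(z_I),\theta'-\theta\rangle-s_I(\tau'-\tau).$$
Take expectations and use (1).

(II) Condition on the points. Write $w_k=w(s_{i_k})$, $a_{-1}=g_\theta(z_I)$ and $a_k=g_\theta(z_I)-g_\theta(z_{i_k})$ for $0\le k\le m$. Then $\hat g=\sum_{k=0}^m\xi_k(a_{k-1}-a_k)$, where $\xi_k=w_k\mathbf 1\{s_{i_k}\le S\}$.

We have $\mathbb E\xi_k\xi_l=w_{\min\{k,l\}}$, $w_0=1$ and $a_m=0$. Expanding the square and summing by parts gives
$$\mathbb E\|\hat g\|^2=\sum_{k=0}^mw_k\big(\|a_{k-1}\|^2-\|a_k\|^2\big)=\|a_{-1}\|^2+\sum_{k=0}^{m-1}(w_{k+1}-w_k)\|a_k\|^2.$$
This is at most $G^2+4G^2(w(s_I)-1)\le G^2(1+4s_I/r)$, because $s_I\le b$. Now average over the points. The increments of $s_i$ are nonnegative, so $0\le\hat\kappa\le s_Iw(s_I)\le\sigma w(\sigma)$.

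(III) Given $A_1$ and $S$, the number of arrivals in $(A_1,A_1e^S]$ has mean $A_1(e^S-1)$. So the expected number of points is $\mathbb Ee^S=1+\int_0^be^s/w(s)\,ds$.

The range $s\le1$ contributes at most $e-1$ to the integral. For $1\le s\le b$ we have $1/w(s)\le rb/s^2\le(r/b)(1+b-s)^2$. Finally, $\int_0^\infty(1+u)^2e^{-u}du=5$. ∎

**Proof of Proposition 1.** By Lemma 1(I), $L$ is nondecreasing in $\tau$ for $\tau\ge B/r$. So it has a minimizer $(\theta^*,\tau^*)$ with $\tau^*\in[B/b,B/r]$. Let $\kappa_t$ be the conditional mean of $\hat\kappa_t$ given the past, and put
$$y=\frac1{rT}\sum_{t=1}^T\mathbb E\kappa_t.$$
If $r=b$, then $\tau_t=\tau^*$ and $y\le1$, and only Step 3 is needed. If $r<b$, we may assume $T\ge4$, since $0\le L\le2B$ on $\Theta\times[B/b,B/r]$.

*Step 1: the multiplier update.* Put $\sigma_t=B/\tau_t$, $w_t=w(\sigma_t)$ and $e_t=r-\hat\kappa_t$. Then $\psi''(\tau_t)=rw_t/\tau_t$.

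If $\tau_{t+1}>\tau_t$, optimality of the update and $\sigma_t\le b\le r\sqrt T$ give
$$\psi'(\tau_{t+1})-\psi'(\tau_t)\le\eta\hat\kappa_t\le\eta\sigma_tw_t\le rw_t/4.$$
On the other hand,
$$\psi'(2\tau_t)-\psi'(\tau_t)=r\log2+\frac{3\sigma_t^2}{8b}\ge\frac38rw_t.$$
So $\tau_{t+1}\le2\tau_t$ in every case. On $(0,2\tau_t]$ we have $\psi''\ge\psi''(\tau_t)/8$. Hence $D_\psi(\tau_{t+1},\tau_t)\ge\psi''(\tau_t)(\tau_{t+1}-\tau_t)^2/16$.

For $u\in[B/b,B/r]$, the optimality condition of the update gives
$$\eta e_t(\tau_{t+1}-u)\le D_\psi(u,\tau_t)-D_\psi(u,\tau_{t+1})-D_\psi(\tau_{t+1},\tau_t).$$
Add $\eta e_t(\tau_t-\tau_{t+1})$ to both sides and complete the square:
$$\eta e_t(\tau_t-u)\le D_\psi(u,\tau_t)-D_\psi(u,\tau_{t+1})+\frac{4\eta^2e_t^2}{\psi''(\tau_t)}.$$

By Lemma 1, the conditional mean of $e_t^2$ is at most $r^2+\sigma_tw_t\kappa_t$. So that of $e_t^2/\psi''(\tau_t)$ is at most $r\tau_t+B\kappa_t/r\le B(1+\kappa_t/r)$. Summing over $t$ gives
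$$\frac1T\sum_{t=1}^T\mathbb E\,(r-\kappa_t)(\tau_t-u)\le\frac{D_\psi(u,\tau_1)}{\eta T}+4\eta B(1+y). \tag{6}$$

*Step 2: bounding $y$.* Take $u=\tau_1=B/r$ in (6). Since $\kappa_t\tau_t\le B$, we have $(r-\kappa_t)(\tau_t-B/r)\ge B\kappa_t/r-2B$. Hence $y-2\le4\eta(1+y)\le(1+y)/2$, so $y\le5$.

Next take $u=\tau^*$. We have
$$D_\psi(\tau^*,\tau_1)\le\int_{B/b}^{B/r}v\,\psi''(v)\,dv\le2B.$$
So the right side of (6) is at most $14B/\sqrt T$.

*Step 3: the decision update.* Projection onto $\Theta$ does not increase the distance to $\theta^*$. With Lemma 1(II) and $y\le5$, this gives
$$\frac1T\sum_{t=1}^T\mathbb E\langle\hat g_t,\theta_t-\theta^*\rangle\le\frac{D^2}{2\alpha T}+\frac\alpha2G^2(1+4y)\le\frac{5GD}{\sqrt T}.$$
Add (6) with $u=\tau^*$. Lemma 1(I) and the convexity of $L$ complete the proof. ∎

**Proof of Theorem 2.** We have $r'\le b'\le r'\sqrt T$, so Algorithm 1 applies. The integral in Lemma 1(III) does not decrease when $b'$ is replaced by $b$. Since $r'/b=q_b$, the bound on the cost follows.

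Put $\tau=B/b'\ge\tau_l$. Then $\Phi_{r',\tau}=\Phi_{r,\tau}$. Indeed, if $r'\ne r$, then $r'=b'=b$, and the Gibbs coupling at temperature $\tau$ has density at most $e^b$. It is therefore feasible for both radii. By (4), Proposition 1 bounds the expected error of $\hat\theta$ for $\Phi_{r,\tau}$.

It remains to compare $\Phi_{r,\tau}$ with $\Phi_{r,\tau_l}$. Let $\beta=\tau_l/\tau$. For a feasible $\gamma$, the quantity $\mathbb E_\gamma f_\theta-\tau_l\mathrm{KL}(\gamma)$ is at most $\Phi_{r,\tau}(\theta)+(\tau-\tau_l)r$. It also equals
$$\beta\big(\mathbb E_\gamma f_\theta-\tau\,\mathrm{KL}(\gamma)\big)+(1-\beta)\mathbb E_\gamma f_\theta\le\Phi_{r,\tau}(\theta)+(1-\beta)B.$$
Together these bounds give
$$0\le\Phi_{r,\tau_l}-\Phi_{r,\tau}\le q_{b'}(B-\tau_lb').$$
If $b'=b$, this is the first term in the theorem. Otherwise $r<b$ and $q_{b'}=T^{-1/2}$, so it is at most $B/\sqrt T$. ∎

## Appendix B. Proofs of Technical Results in Section 5

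**Proof of Theorem 3(II).** Throughout, $n$ is large.

*Upper bound.* Take $b=\log n-4\log\log n$ and $T=\lfloor n/(e+5e^b)\rfloor$. Then $T\ge(\log n)^4/6$, and Theorem 2 gives $\mathcal E_n\le Br/b+O((\log n)^{-2})$.

*Lower bound for $B\le GD$.* Split $\mathbb R$ into $k=\lceil n\log n\rceil$ cells of equal mass. Draw a marked cell and an index $j\in\{1,\dots,k\}$, uniformly and independently. Let $\Theta=\{\theta\in\mathbb R_+^k:\sum_i\theta^i\le D\}$ and $\theta_1=0$. Let $f_\theta=B(1-\theta^j/D)$ on the marked cell and $f_\theta=0$ elsewhere.

Then $\Phi(\theta)=uB(1-\theta^j/D)$, where $u\ge r/\log k$ by (5), and $\min\Phi=0$. By Lemma 2, the mark is missed with probability at least $1-2n/k$. In that case the output is independent of $j$. Hence
$$\mathcal E_n\ge\frac{Br}{\log k}\Big(1-\frac1k\Big)\Big(1-\frac{2n}k\Big),$$
which matches the upper bound to the stated order.

*Lower bound for all $B$.* Put $q=\min\{1,r\}$, $k=\lceil2n\rceil$ and $p=1/(2k)$. Put also $\bar\tau=B/(2\log(1/p))$ and $h=\bar\tau r/(2q)$. For large $n$ we have $h\le\min\{B,GD\}$.

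Choose a set $W$ of mass $qe^{-r/q}\le1/e$, and $k$ disjoint cells of mass $p$ outside $W$. Let $\Theta=[0,D]$ and $t=\theta/D$. Instance $0$ has the loss
$$f_t=h\big[(1-t)\mathbf 1_W+0.8\,qt\big].$$
Instance $l$ has the same loss, except that $f_t=B$ on the $l$-th cell $C$.

In instance $0$, (5) shows that $W$ can be given mass $q$. So the error at $t$ is at least $\Phi(t)-\Phi(1)\ge0.2\,qh(1-t)$.

In instance $l$, consider the Gibbs couplings of $f_0$. At temperature $\bar\tau$, the cell $C$ has unnormalized weight $1/p$, and its complement has weight at most $e^{r/(2q)}$. So $\gamma^{\bar\tau}(C)\to1$, and $\mathrm{KL}(\gamma^{\bar\tau})>r$ for large $n$ by (5).

The function $\tau\mapsto\mathrm{KL}(\gamma^\tau)$ is continuous and tends to $0$ at infinity. It therefore equals $r$ at some $\tau>\bar\tau$. By (2), that coupling $\gamma$ is a worst case for $f_0$. It satisfies
$$\gamma(W)\le qe^{-r/q}e^{h/\bar\tau}\le qe^{-1/2},$$
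and $\gamma(C)\to0$ by (5). So the error at $t$ is at least
$$\Phi(t)-\Phi(0)\ge\mathbb E_\gamma(f_t-f_0)=ht\big[0.8\,q(1-\gamma(C))-\gamma(W)\big]\ge0.1\,qht.$$

On instance $0$, some cell $l$ is queried with probability at most $n/k\le1/2$. The runs on instances $0$ and $l$ agree until that cell is queried. So the outputs satisfy $\mathbb E_l\hat t\ge\mathbb E_0\hat t-1/2$, and the two expected errors sum to at least $qh/20$. Hence
$$\mathcal E_n\ge\frac{qh}{40}=\frac{Br}{160\log(2k)}.\qquad∎$$

**Proof of Corollary 1.** (I) Here $q_b=1$. Put $u=K-b$ and $a=GDe^{K/2}/(\tau_l\sqrt n)$. The bracket in $\mathcal R_n$ is $\asymp\tau_l(u+ae^{-u/2})$, whose infimum over $u\ge0$ is $\asymp\tau_l\log(1+a)$. Values $u>K$ give more than $B$, so they do not affect $\mathcal R_n$.

(II) For the upper bound, use Theorem 2 with $b=K$. For the lower bound, use Proposition 2 at $b=0$ and at $b=\max\{K-1,K/2\}$. At the latter point $q_b\ge q_K$, $e^b\ge e^{K-1}$ and $B-\tau_lb\ge\frac12\min\{\tau_l,B\}$. The restriction on $\delta$ then forces $n\ge\max\{1,q_Ke^{K-1}\}(GD/(12\delta))^2$.

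(III) With $m=nB^2/(GD)^2$,
$$\mathcal R_n/B=\min\Big\{1,\ \inf_{b\ge0}\big[q_b+\sqrt{(1+q_be^b)/m}\,\big]\Big\}.$$
If $m\le e$, both this and the claimed expression divided by $B$ are $\asymp1$.

Let $m>e$. The choice $b=\frac12\log m$ gives $\sqrt{q_be^b/m}\le q_b+m^{-1/2}$, which yields the upper estimate. For the lower estimate, put $b_1=2\log m$. The bracket is always at least $m^{-1/2}$. It is also at least $q_{b_1}$, because $q_b\ge q_{b_1}$ for $b\le b_1$, and $q_be^b\ge q_{b_1}m^2$ for $b>b_1$.

The formula for $\log N(\delta)$ follows by inverting Theorem 3(II). ∎
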